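\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\bb}[1]{{\mathbb #1}}

\title[A tagged particle with long jumps]{An elementary proof of the
non-equilibrium invariance principle for a tagged particle in the exclusion
process with long jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Jara's invariance principle for a tagged particle
in the exclusion process with long jumps. No entropy bound on the initial
measures is needed.
\end{abstract}

\maketitle

\section{Introduction}

How one marked particle moves among many others is a basic question about
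interacting particle systems. For the symmetric exclusion process in equilibrium
it was answered by Kipnis and Varadhan \cite{KV}, using the stationarity and
reversibility of the environment seen from the particle.

Much less is known without stationarity. Rezakhanlou \cite{Rez} identified the
motion of a particle chosen at random among all the particles. For one
prescribed particle, Jara and Landim \cite{JL} exploited the ordering of the
particles in the nearest-neighbor model on $\bb Z$. Jara, Landim and Sethuraman
\cite{JLS} treated one-dimensional zero-range processes, in which the position
of the particle is a martingale.

For exclusion with jump rates of order $|z|^{-d-\alpha}$, $0<\alpha<2$, Jara
\cite[Theorem 2.3]{J1} identified the non-equilibrium limit in every dimension.
It is a stable process whose jumps are suppressed with probability equal to the
density at the point of arrival. His argument goes through the hydrodynamic
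limit of the environment process. For $\alpha\ge1$ the small jumps create a
drift which is small only because of cancellations. This drift is treated in
\cite{J1} with tools from the non-gradient method: the Feynman--Kac formula, an
eigenvalue estimate, an entropy bound on the initial measures and the path
estimates of \cite[Section 7.6]{KL}. Uniqueness of the limit is left to an
adaptation of Stroock--Varadhan theory. We know of no other proof. Moreover, the
exponential estimate behind the treatment of small jumps fails when $d\ge2$ and
$\alpha>1$ (Remark \ref{r2}), so that step has to be replaced.

In this article we prove the theorem without the environment process, without
non-gradient tools, and without comparing the system with an invariant measure.
As a result, the entropy hypothesis disappears. The ranges $\alpha<1$ and
$\alpha\ge1$ differ in a single estimate, Proposition \ref{small}, and the only
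fact about exclusion that we quote is Liggett's correlation inequality.

The main idea is to write the law of the configuration $\eta$ and of the tagged
position $x$ as $g(\eta)h(x|\eta)$. By reversibility, the drift is controlled by
the changes of $g$ and $h$ under one jump. For $h$ we use the entropy of $x$
given $\eta$. It increases in time and is only of order $\log n$, while the
entropy of the whole system is of order $n^d$. The factor $g$ does not involve
the tagged particle, and a maximum principle shows that it hardly changes when
one particle is moved a short distance. This maximum principle is the longest
step of the proof.

Several ingredients are borrowed. Bounding displacement by entropy production
goes back to Nash \cite{Nas}. Our maximum principle is modelled on the method of
Ishii and Lions \cite{IL}, in the nonlocal forms of \cite{BCI} and \cite{KNV}.
The comparison of the distances $0$, $r$ and $2r$, which we use twice, comes
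from the refined basic coupling of Luo and Wang \cite{LW}; see \cite{LiW} for
variable coefficients. Uniqueness from time zero follows the pattern of Nagumo's
criterion for ordinary differential equations.

The article is organized as follows. Section \ref{s2} contains the definitions,
the theorem and two standard estimates. In Section \ref{s3} we show that the
small jumps are negligible. In Section \ref{s4} we prove tightness, identify the
limit points and prove uniqueness for the martingale problem.

\section{The exclusion process with long jumps}
\label{s2}

Fix $d\ge1$ and $\alpha\in(0,2)$. Put $\gamma=\alpha/2$, so that
$\alpha-1<\gamma<\min\{1,\alpha\}$. Let $q:\bb R^d\setminus\{0\}\to(0,\infty)$
be of class $\mc C^2$, with $q(\lambda y)=|\lambda|^{-d-\alpha}q(y)$ for all
$\lambda\ne0$. The transition rate is $p(z)=q(z)$ for
$z\in\bb Z^d\setminus\{0\}$, and $p(0)=0$.

We use the stirring construction of the exclusion process $\eta_t$ on
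$\{0,1\}^{\bb Z^d}$. Each bond $\{a,b\}$ carries a Poisson clock of rate
$p(b-a)$. When it rings, $\eta$ is replaced by the configuration $\eta^{ab}$ in
which the values at $a$ and $b$ are exchanged. Following the rings backwards in
time from $(t,a)$ gives the \emph{backward path} of $(t,a)$. It is a random walk
with rates $p$, and $\eta_t(a)$ is the value of $\eta_0$ at its endpoint.

Throughout, $T$ is an arbitrary fixed time. The letters $c,C$ denote positive
constants which depend neither on $n$ nor on the initial configuration.

\subsection{The tagged particle}

Tag a particle and let $X_t$ be its position. When a bond $\{X_{t-},b\}$ rings,
the tagged particle moves to $b$ if $b$ is empty, and stays in place otherwise.
We write $X^n_t=n^{-1}X_{tn^\alpha}$.

Let $\Sigma$ be the total length of the bonds that ring, during a time
$Tn^\alpha$, at the current position of the tagged particle or of a given
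backward path. Since $\gamma<1$ and $\sum_z|z|^\gamma p(z)<\infty$, we have
$E\Sigma^\gamma\le Cn^\alpha$. Hence
\begin{equation}
\label{range}
P(\Sigma>r)\le Cn^\alpha r^{-\gamma},\qquad\text{and}\qquad
P(\Sigma>N_1)\le Cn^{-3}\ \text{ for }N_1=n^{10/\alpha}.
\end{equation}

\subsection{The hydrodynamic equation}

Let $u_0:\bb R^d\to[0,1]$ be continuous. Probability measures $\mu^n$ on
configurations are \emph{associated} to $u_0$ if
$n^{-d}\sum_a\eta(a)G(a/n)\to\int Gu_0$ in $\mu^n$-probability for every
continuous $G$ of compact support. Let $P_t$ be the transition density of the
stable process generated by
\[
\bb LG(x)=\int q(y)\{G(x+y)-G(x)\}\,dy .
\]
Integrals against $q$ are understood as principal values at the origin. The
solution of the hydrodynamic equation $\partial_tu=\bb Lu$, $u(0,\cdot)=u_0$, is
$u(t,\cdot)=P_t*u_0$. We put $w=1-u$.

\begin{theorem}
\label{main}
Let $0<\alpha<2$. Let $\{\mu^n\}$ be associated to $u_0$, with
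$\mu^n\{\eta(0)=1\}=1$, and tag the particle at the origin. Then $X^n$ converges
in distribution in $\mc D([0,\infty),\bb R^d)$ to the unique (in law) process
$Z$ such that $Z_0=0$ and
\begin{equation}
\label{mp}
M^\beta_t=\exp\Big\{i\beta\cdot Z_t+\int_0^t\!\!\int q(y)
\big(1-e^{i\beta\cdot y}\big)\big(1-u(s,Z_s+y)\big)\,dy\,ds\Big\}
\end{equation}
is a martingale for every $\beta\in\bb R^d$.
\end{theorem}

This is \cite[Theorem 2.3]{J1}, without the entropy bound assumed there for
$\alpha\ge1$. For $u_0\equiv\rho$ the limit is the stable process run at speed
$1-\rho$.

\begin{remark}
The definition of a homogeneous, regular rate in \cite{J1} does not say whether
$q$ may vanish. We take $q>0$, as the companion paper \cite{J2} does in its
definition of the same term. Strict positivity is used only in the case
$\alpha\ge1$ of Proposition \ref{small}. Thus our proof also covers nonzero
kernels $q\ge0$ with zeros when $\alpha<1$, but not when $\alpha\ge1$. The
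operator $\bb L$ is printed in \cite{J1} with an extra factor $2$. Our
normalization is that of \cite{J2}.
\end{remark}

\begin{remark}
\label{r2}
Let $\xi_s=\eta_s(X_s+\cdot)$ and
$v_n(\xi)=\frac12n^{\alpha-1}\sum_{|z|\le\epsilon n}zp(z)\{\xi(-z)-\xi(z)\}$.
Lemma 4.1 of the arXiv version of \cite{J1} asserts in particular that, in
equilibrium at a density $\rho\in(0,1)$,
\[
E\exp\Big\{n^d\Big|\int_0^1v_n(\xi_{sn^\alpha})\,ds\Big|\Big\}\le Ce^{Cn^d}.
\]
Let $e_1$ be a coordinate vector. With probability at least $ce^{-Cn^\alpha}$,
the site $e_1$ is initially empty, $-e_1$ is occupied, and no bond touching $0$
or $\pm e_1$ rings before time $n^\alpha$. Given this event, the other sites
keep their Bernoulli law, so $v_n$ has mean $n^{\alpha-1}p(e_1)e_1$. By Jensen's
inequality the left side is at least
$c\exp\{p(e_1)n^{d+\alpha-1}-Cn^\alpha\}$. The assertion is therefore false for
$d\ge2$, $\alpha>1$.
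\end{remark}

\subsection{Two standard estimates}

\begin{lemma}
\label{basic}
The derivatives of $P_1$ are integrable. If $\eta_0$ is deterministic, then for
all $t,s>0$ and all summable real $(c_a)$,
\begin{gather}
\label{lip}
|E\eta_t(a+z)-E\eta_t(a)|\le C|z|t^{-1/\alpha},\\
\label{conc}
P\Big(\Big|\sum_ac_a\big(\eta_t(a)-E\eta_t(a)\big)\Big|>s\Big)
\le4\exp\Big\{-\frac{s^2}{2\sum_ac_a^2}\Big\}.
\end{gather}
Both bounds also hold on a discrete torus with the periodized rates.
\end{lemma}

\begin{proof}
Take a smooth probability density $\varphi$ supported in
$\{1<|y|<2,\ q(y)>0\}$. For large $j$, let $\varphi_j$ be the probability on
$\bb Z^d$ proportional to $\varphi(2^{-j}\cdot)$. Then
$p\ge c\sum_j2^{-j\alpha}\varphi_j$. So the walk is the sum of independent
compound Poisson processes, with rates $c2^{-j\alpha}$ and jump laws
$\varphi_j$, and of an independent remainder. Condition on the largest $j$ for
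which a jump has occurred by time $t$. Since
$\|\varphi_j(\cdot+z)-\varphi_j\|_1\le C2^{-j}|z|$, a shift by $z$ changes the
law of the walk, in $\ell^1$ norm, by at most
\[
C|z|\sum_{j\in\bb Z}2^{-j}\exp\{-ct2^{-j\alpha}\}\le C|z|t^{-1/\alpha}.
\]
This proves \eqref{lip}, and the bound passes to the torus by projection. The
same argument in $\bb R^d$ gives
$\|\nabla^kP_1\|_1\le C_k\sum_j2^{-jk}\exp\{-c2^{-j\alpha}\}<\infty$.

Liggett's inequality \cite[Proposition VIII.1.7]{Lig} gives
$E\prod_{a\in A}\eta_t(a)\le\prod_{a\in A}E\eta_t(a)$ for finite $A$, for any
symmetric exclusion process with deterministic initial state. It applies to
$1-\eta_t$ as well. Let $c_a\ge0$ and $\theta>0$, and expand
$\prod_a\{1+(e^{\theta c_a}-1)\eta_t(a)\}$. We see that the exponential moments
of $\sum c_a\eta_t(a)$ are at most those for independent variables, and the same
holds for $\sum c_a(1-\eta_t(a))$. Hoeffding's bound follows for both tails.
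Splitting $(c_a)$ into positive and negative parts gives \eqref{conc}.
\end{proof}

For $k=1,2$ we have
$t^{k/\alpha}\nabla^ku(t,x)=\int\nabla^kP_1(y)\{u_0(x-t^{1/\alpha}y)-u_0(x)\}dy$.
Therefore
\begin{equation}
\label{dw}
t^{k/\alpha}|\nabla^kw(t,x)|\ \text{ is bounded, and tends to $0$ locally
uniformly as }t\to0 .
\end{equation}
Define
\[
\mc L_tG(x)=\int q(y)\,w(t,x+y)\{G(x+y)-G(x)\}\,dy ,
\]
and let $[G]_\gamma$ be the H\"older seminorm of $G$. Then
\begin{equation}
\label{split}
|\mc L_tG-w\,\bb LG|\le C[G]_\gamma\int q(y)\min\{1,|y|t^{-1/\alpha}\}|y|^\gamma dy
\le C[G]_\gamma\,t^{-1/2}.
\end{equation}
In particular the double integral in \eqref{mp} is bounded on bounded time
intervals. By integration by parts, $M^\beta$ is a martingale if and only if
\begin{equation}
\label{mp2}
G(Z_t)-\int_0^t\mc L_sG(Z_s)\,ds
\end{equation}
is a martingale for $G(x)=e^{i\beta\cdot x}$.

\section{Cancellation of the small jumps}
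\label{s3}

Let $G$ be of class $\mc C^2$, bounded together with its first two derivatives.
Put $\ell=n^{9/10}$, $\nabla_zG(x)=G((x+z)/n)-G(x/n)$, and
\[
V^<(\eta,x)=n^\alpha\sum_{|z|\le\ell}p(z)\big(1-\eta(x+z)\big)\nabla_zG(x).
\]
Define $V^>$ by the same sum over $|z|>\ell$. Then
\begin{equation}
\label{dynkin}
G(X^n_t)-\int_0^t(V^<+V^>)(\eta_{sn^\alpha},X_{sn^\alpha})\,ds
\end{equation}
is a martingale.

\begin{proposition}
\label{small}
Uniformly over deterministic initial states $(\eta_0,X_0)$,
\[
\lim_{n\to\infty}\int_0^T\big|E\,V^<(\eta_{sn^\alpha},X_{sn^\alpha})\big|\,ds=0 .
\]
\end{proposition}

For $\alpha<1$ this is immediate, because $|V^<|\le C(\ell/n)^{1-\alpha}$. In
the rest of the section $1\le\alpha<2$. Our bounds depend on $G$ only through
its $\mc C^2$ norm, so we may take $X_0=0$.

We first pass to a finite state space. Let $\bb T=\bb Z^d/N\bb Z^d$, where
$N=n^J$ and $J$ is a large integer. Consider the process on $\bb T$ with rates
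$\sum_kp(z+Nk)$, started from the restriction of $\eta_0$ to the centered cube
of side $N$. Let the two processes share clocks of rate $p(b-a)$ on the bonds
inside $\{|a|\le N/4\}$. The unshared clocks ring at a given site of
$\{|a|\le N/8\}$ at total rate at most $CN^{-\alpha}$.

Comparing backward paths and using \eqref{range}, we see that the two
configurations differ at a given time $t\le Tn^\alpha$ and a given site
$|a|\le2N_1$ with probability at most $Cn^\alpha N^{-\gamma}$. So the expected
number of rings at these sites which are unshared or find a disagreement is at
most $CN_1^dn^{2\alpha}N^{-\gamma}$. Fix $J$ so that this is $O(n^{-3})$. At any
given time, the two tagged particles then coincide and see the same
configuration within distance $\ell$, except with probability $O(n^{-3})$.

Since $|V^<|\le Cn^\alpha$, it suffices to prove the proposition on $\bb T$. We
keep the letter $p$ for the periodized rates and write $|z|$ for the distance to
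$0$ in $\bb T$. Thus $p(z)$ is still comparable to $|z|^{-d-\alpha}$. After
multiplication by a cutoff at scale $N$, we may regard $G(\cdot/n)$ as a
function on $\bb T$ with $|\nabla_zG|\le C|z|/n$.

\subsection{The conditional entropy of the tagged particle}

Let $g_t$ be the law of $\eta_t$ on $\bb T$. We consider only configurations
with as many particles as $\eta_0$, and we may assume that some site is empty.
The proposition is a consequence of the following lemma, in which the tagged
particle plays no role.

\begin{lemma}
\label{reg}
Fix $0<\delta<1/20$. If $n$ is large, then for every $\eta_0$ and every
$t\in[\sqrt n,Tn^\alpha]$ there is a function $0\le g^*_t\le g_t$, of total mass
at least $1-n^{-3}$, such that
\[
g_t^*(\eta)\le\exp\big\{n^{(2d+8)\delta}|x-y|^\gamma t^{-1/2}\big\}\,
g_t(\eta^{xy})\qquad\text{for all }\eta,x,y .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{small}]
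Write $\sigma=(\eta,x)$ for a state, and $\sigma^{ab}$ for the state after a
ring of $\{a,b\}$. The law of $(\eta_t,X_t)$ is positive for $t>0$. Write it as
$f_t(\sigma)=g_t(\eta)h_t(\sigma)$, so that $\sum_xh_t(\eta,x)=1$. The
conditional entropy $H(t)=-\sum_\sigma f_t(\sigma)\log h_t(\sigma)$ lies between
$0$ and $d\log N$. In its derivative the term containing $\partial_th_t$ sums to
zero. Dropping the index $t$, we get
\[
H'(t)=\sum_{\{a,b\}}p(b-a)\sum_\eta g(\eta)\sum_xh(\sigma)
\log\frac{h(\sigma)}{h(\sigma^{ab})}.
\]
A ring maps the particles of $\eta$ bijectively onto those of $\eta^{ab}$. The
inner sum is therefore the relative entropy of two probability vectors, and it
is at least $\sum_x(\sqrt{h(\sigma)}-\sqrt{h(\sigma^{ab})})^2$.

Let $\sum'$ denote the sum over the pairs $(\sigma,z)$ with $|z|\le\ell$ and
$\eta(x+z)=0$. For such a pair, let $f',g',h'$ be the values of $f,g,h$ at
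$\sigma'=(\eta^{x,x+z},x+z)$. We have shown that
\begin{equation}
\label{ent}
\sum\nolimits'p(z)\,g\,\big(\sqrt h-\sqrt{h'}\big)^2\le H'(t).
\end{equation}

The involution $(\sigma,z)\mapsto(\sigma',-z)$ changes the sign of
$p(z)\nabla_zG(x)$. Hence
\[
|EV^<(\eta_t,X_t)|\le Cn^{\alpha-1}\sum\nolimits'p(z)|z|\,(f-f')^+ .
\]
Moreover,
\[
(f-f')^+\le h(g-g')^++g(h-h')^+\le h(g-g')^++2g\sqrt h\,\big|\sqrt h-\sqrt{h'}\big| .
\]
By Lemma \ref{reg},
$(g-g')^+\le g-g^*+n^{(2d+8)\delta}|z|^\gamma t^{-1/2}g$, and
$\sum_\sigma h(g-g^*)\le n^{-3}\le t^{-1/2}$. For the second term we use the
Cauchy--Schwarz inequality and \eqref{ent}. Both
$\sum_{|z|\le\ell}p(z)|z|^{1+\gamma}$ and
$(\sum_{|z|\le\ell}p(z)|z|^2)^{1/2}$ are at most $C\ell^{1-\gamma}$. So, for
$t\ge\sqrt n$,
\[
|EV^<(\eta_t,X_t)|\le Cn^{\alpha-1}\ell^{1-\gamma}
\Big\{n^{(2d+8)\delta}t^{-1/2}+\sqrt{H'(t)}\Big\}.
\]
For $t\le\sqrt n$ we use $|V^<|\le Cn^{\alpha-1}\log n$. Since
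$\int H'\le C\log n$, the integral in the proposition is at most
\[
Cn^{-1/2}\log n+C(\ell/n)^{1-\gamma}\big\{n^{(2d+8)\delta}+\sqrt{\log n}\big\}.
\]
This tends to $0$ if $\delta$ is small enough.
\end{proof}

\subsection{The maximum principle}

We now prove Lemma \ref{reg}. We compare the laws at two configurations which
differ by the position of one particle, at the first time when a prescribed
modulus of continuity is attained.

\smallskip\noindent\emph{Step 1: a crude bound.}
There is $M=C\log n$ such that
\begin{equation}
\label{crude}
g_s(\eta)\le e^Mg_s(\eta^{xy})\qquad\text{for all }s\ge1,\ \eta,\ x,\ y .
\end{equation}
Indeed, a ring of the bond joining the backward paths of $(s,x)$ and $(s,y)$
does not affect the unordered pair of their positions. Given the other rings,
the number of such rings is thus Poisson, with a mean
$\mu\ge cN^{-d-\alpha}$. Each of them exchanges $\eta_s(x)$ and $\eta_s(y)$ and
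changes nothing else in $\eta_s$. The probabilities that this number is even and
odd have ratio $\coth\mu\le1+1/\mu$, which gives \eqref{crude}.

\smallskip\noindent\emph{Step 2: definition of $g^*$.}
A \emph{block} is a cube of side $\lfloor n^\delta\rfloor$. Call $\eta$
\emph{flat} if its averages over any two blocks with centers at distance at most
$t^{1/\alpha}n^{-\delta}$ differ by at most $n^{-\delta/4}$. By \eqref{lip} and
\eqref{conc}, for each $s\in[t/2,t]$ the configuration $\eta_s$ is flat except
with probability $CN^d\exp\{-cn^{\delta/2}\}$.

From time $t/2$ on, kill the process at rate $\Lambda=N^{d+1}e^{2M}$ whenever it
is not flat. Let $g^*_s(\eta)$ be the probability of being alive and at $\eta$
at time $s$. Then $g_s^*\le g_s$. Since $\Lambda$ is a power of $n$, the mass of
$g_t^*$ is at least $1-n^{-3}$.

Choose a constant $K\ge1$ with $K\gamma\delta\log n\ge M$, and put
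\begin{gather*}
R=t^{1/\alpha}n^{-3\delta}\ge n^{2\delta},\qquad
\omega(z)=K\log\big(1+(|z|/R)^\gamma\big),\\
m_s=n^{(2d+4)\delta}R^{-\gamma}+2M(t-s)/t .
\end{gather*}
The function $\omega$ is subadditive, and $\omega(z)>M$ for $|z|\ge Rn^\delta$.
We claim that, for $s\in[t/2,t]$,
\begin{equation}
\label{claim}
g_s^*(\eta)<e^{m_s+\omega(x-y)}g_s(\eta^{xy})\qquad\text{for all }\eta,x,y .
\end{equation}
For $s=t$ this implies the lemma, because
$R^{-\gamma}\le n^{3\delta}t^{-1/2}$.

\smallskip\noindent\emph{Step 3: the first contact.}
By \eqref{crude}, the claim holds at time $t/2$. Suppose that it fails, and let
$s$ be the first time of equality, attained at $\eta,x,y$. We drop the index
$s$. Since $g^*\le g$, we have $\eta(x)\ne\eta(y)$, say $\eta(x)=1$ and
$\eta(y)=0$. Put
\[
\zeta=\eta^{xy},\qquad v=x-y,\qquad r=|v|,\qquad
\lambda=\min\{1,(r/R)^\gamma\}.
\]
By \eqref{crude}, $r\le Rn^\delta$. Hence
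$\lambda r^{-\alpha}\ge(Rn^\delta)^{-\alpha}=n^{2\alpha\delta}/t$, so that
\begin{equation}
\label{slow}
M/t=o(\lambda r^{-\alpha}),\qquad\text{while}\qquad
\lambda r^{-\alpha}\le R^{-\gamma}.
\end{equation}
At the first contact, the time derivative of $\log(g^*(\eta)/g(\zeta))-m$ is
nonnegative. That is,
\begin{equation}
\label{der}
-\frac{2M}t\le\sum_{\{a,b\}}p(b-a)\Big\{\frac{g^*(\eta^{ab})}{g^*(\eta)}
-\frac{g(\zeta^{ab})}{g(\zeta)}\Big\}-\Lambda\mathbf 1\{\eta\text{ is not flat}\}.
\end{equation}
Since $g^*(\eta^{ab})\le e^{2M}g(\zeta)\le e^{2M}g^*(\eta)$, the sum is at most
$\Lambda/2$. So $\eta$ is flat.

At time $s$, \eqref{claim} still holds with $\le$. Therefore each bond disjoint
from $\{x,y\}$ gives a nonpositive term in \eqref{der}. The bond $\{x,y\}$ gives
at most $p(v)(e^{-m}-e^m)\le-p(v)m$, because $g^*\le g$.

For the other bonds, let $I_j=\{a\ne x,y:\eta(a)=j\}$. For a kernel $k$ put
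\begin{gather*}
S_0[k]=\sum_{a\in I_0}\big\{k(a-x)(A(a)-1)-k(a-y)(B(a)-1)\big\},\\
A(a)=\frac{g^*(\eta^{xa})}{g^*(\eta)},\qquad
B(a)=\frac{g(\zeta^{ya})}{g(\zeta)}.
\end{gather*}
Define $S_1[k]$ by the same formulas, with $I_1$ in place of $I_0$ and with the
letters $x,y$ interchanged. Every estimate below for $S_0$ has a counterpart for
$S_1$, obtained by exchanging particles and holes. With $S=S_0+S_1$, inequality
\eqref{der} yields
\begin{equation}
\label{goal}
-2M/t\le-p(v)m+S[p].
\end{equation}
We will show that this is impossible for large $n$.

For $a,b\in I_0\cup\{x,y\}$ we have $(\eta^{xa})^{ab}=\zeta^{yb}$. Dividing
\eqref{claim} by the equality at the contact gives
\begin{equation}
\label{AB}
A(a)\le e^{\omega(a-b)-\omega(v)}B(b),\qquad A(x)=B(y)=1 .
\end{equation}
In particular $A(a)-1\le e^{\omega(a-y)-\omega(v)}-1$ and
$1-B(a)\le B(a)^{-1}-1\le e^{\omega(a-x)-\omega(v)}-1$. The resulting bound on
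the term of index $a$ is symmetric in $x$ and $y$, so it holds for $a\in I_1$
too. Thus, for even $k\ge0$,
\begin{equation}
\label{blind}
S[k]\le2\sum_{z\ne0,-v}k(z)\big(e^{\omega(v+z)-\omega(v)}-1\big).
\end{equation}

\smallskip\noindent\emph{Step 4: long and short bonds.}
For large $\rho$, let $k_\rho=\min\{p,\rho^{-d-\alpha}\}$ off the origin, and
$k_\rho(0)=\rho^{-d-\alpha}$. This kernel is constant for $|z|\le c\rho$ and
equals $p$ for $|z|\ge C\rho$. Since $q$ is positive, smooth and homogeneous,
\begin{equation}
\label{krho}
|\log k_\rho(z)-\log k_\rho(z')|\le C|z-z'|/\rho,\qquad
\sum_zk_\rho(z)\le C\rho^{-\alpha}.
\end{equation}
Let $\epsilon>0$ be a small constant, to be fixed at the end, and put
$L=\max\{r,R\}/\epsilon$. Then $r/L\le\epsilon\lambda$, while
$\omega(v)\ge\lambda/2$. For small $\epsilon$ we therefore have
$k_L(a-x)\le e^{\omega(v)}k_L(a-y)$. Together with \eqref{AB} for $b=a$, this
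gives $k_L(a-x)A(a)\le k_L(a-y)B(a)$. Hence
\begin{equation}
\label{long}
S[k_L]\le\sum_a|k_L(a-x)-k_L(a-y)|\le CrL^{-1-\alpha}
\le C\epsilon\lambda r^{-\alpha}.
\end{equation}

Suppose that $r\le n^{2\delta}$. Then $L=R/\epsilon$, and \eqref{blind} gives
\[
S[p-k_L]\le2\sum_{|z|\le CL}p(z)(e^{\omega(z)}-1)
\le C_\epsilon\sum_zp(z)(|z|/R)^\gamma\le C_\epsilon R^{-\gamma}.
\]
On the other hand, $p(v)m\ge cn^{2\delta(2-\alpha)}R^{-\gamma}$. In view of
\eqref{slow} and \eqref{long}, this contradicts \eqref{goal}.

So $r>n^{2\delta}$. For small $\epsilon$, the even kernel $p-k_{\epsilon r}$ is
supported in $|z|\le C\epsilon r\le r/2$. In the ball $|z|\le r/2$, the second
derivatives of $z\mapsto e^{\omega(v+z)-\omega(v)}$ are at most
$C\lambda r^{-2}$. The linear term in \eqref{blind} cancels, and we get
\begin{equation}
\label{short}
S[p-k_{\epsilon r}]\le C\epsilon^{2-\alpha}\lambda r^{-\alpha}.
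\end{equation}
The constants in \eqref{long} and \eqref{short} do not depend on $\epsilon$.

\smallskip\noindent\emph{Step 5: intermediate bonds.}
The remaining kernel is $k=k_{\epsilon r}-k_L$. It is nonnegative and supported
in $|z|\le CL$. We show that
\begin{equation}
\label{mid}
S[k]\le(-c_1+o(1))\lambda r^{-\alpha}
\end{equation}
as $n\to\infty$, with $c_1>0$ independent of $\epsilon$.

For $a\in\bb T$ define, as in McShane's extension,
\[
\psi(a)=\min\big\{\log B(b)+\omega(a-b):b\in I_0\cup\{x,y\}\big\}.
\]
Then $|\psi(a)-\psi(a')|\le\omega(a-a')$. By \eqref{AB},
$\log A+\omega(v)\le\psi\le\log B$ on $I_0\cup\{x,y\}$. These inequalities force
$\psi(x)=\omega(v)$ and $\psi(y)=0$. Write $D_a(z)=\psi(a+z)-\psi(a)$. Then
\begin{equation}
\label{Dbd}
D_x(z)\le\omega(v+z)-\omega(v),\qquad D_y(z)\ge\omega(v)-\omega(z-v).
\end{equation}
By the definitions of $\omega$ and $L$, there is a constant $C_1\ge2K+1$,
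depending on $\epsilon$, such that $D_x\le C_1$ on the support of $k$. The
function $\Phi(\xi)=e^{\min\{\xi,C_1\}}-1$ is bounded, Lipschitz and
nondecreasing, and
\begin{equation}
\label{S0}
S_0[k]\le\sum_zk(z)\big\{\mathbf 1_{I_0}(x+z)\Phi(D_x(z))
-\mathbf 1_{I_0}(y+z)\Phi(D_y(z))\big\}.
\end{equation}

We use flatness to remove the indicators. Let $F=k\,\Phi(D_a)$, with $a=x$ or
$a=y$. We have
$|\Phi(D_a(z))|\le C_\epsilon\min\{1,(|z|/R)^\gamma\}
\le C_\epsilon\lambda(1+|z|/r)^\gamma$, and so
$\|F\|_1\le C_\epsilon\lambda r^{-\alpha}$. For $|b|\le Cn^\delta$, the bounds
\eqref{krho} and the modulus of continuity of $\psi$ give
\[
\|F(\cdot+b)-F\|_1\le C_\epsilon r^{-\alpha}\big\{\lambda|b|/r+(|b|/R)^\gamma\big\}
=o(\lambda r^{-\alpha}),
\]
because $\min\{r,R\}\ge n^{2\delta}$. We may therefore replace
$\mathbf 1_{I_0}$ in \eqref{S0} by its block averages, at a cost
$o(\lambda r^{-\alpha})$. All the blocks involved lie within distance
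$CL=o(t^{1/\alpha}n^{-\delta})$ of $x$. Since $\eta$ is flat, these averages
equal $\theta+o(1)$, where $\theta$ is the fraction of empty sites in a fixed
block containing $x$. Thus
\begin{equation}
\label{hom}
S_0[k]\le-\theta\sum_zk(z)\big\{\Phi(D_y(z))-\Phi(D_x(z))\big\}
+o(\lambda r^{-\alpha}).
\end{equation}

The difference $\Delta(z)=D_y(z)-D_x(z)=\omega(v)-\psi(x+z)+\psi(y+z)$ is
nonnegative, so every term of the sum in \eqref{hom} is nonnegative. Moreover,
since $y+v=x$,
\[
\Delta(z)+\Delta(z+v)=2\omega(v)-\psi(x+z+v)+\psi(y+z)
\ge2\omega(v)-\omega(2v)\ge c\lambda ,
\]
where the last step uses $\gamma<1$. Hence $\Delta(z)\ge c\lambda$ for at least
$cr^d$ points with $|z|\le2r$. At these points \eqref{Dbd} gives $D_x\le2K$ and
$D_y\ge-2K$. Since $\Phi'\ge e^{-2K-1}$ on $(-2K-1,2K+1)$, we get
$\Phi(D_y)-\Phi(D_x)\ge c\lambda$ there. Also $k\ge cr^{-d-\alpha}$ on
$|z|\le2r$ for small $\epsilon$. None of the constants in this paragraph depends
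on $\epsilon$.

We conclude that $S_0[k]\le(-c_1\theta+o(1))\lambda r^{-\alpha}$. The same bound
holds for $S_1[k]$ with $1-\theta$ in place of $\theta$. Adding the two proves
\eqref{mid}.

Finally, fix $\epsilon$ so small that the bounds \eqref{long} and \eqref{short}
add up to at most $\frac12c_1\lambda r^{-\alpha}$. Then
$S[p]\le-\frac13c_1\lambda r^{-\alpha}$ for large $n$. By \eqref{slow}, this
contradicts \eqref{goal}. The claim \eqref{claim} and Lemma \ref{reg} follow.
\qed

\section{Invariance principle for $X^n_t$}
\label{s4}

We now prove Theorem \ref{main}, for all $\alpha\in(0,2)$ at once. We work on
$\bb Z^d$ again.

\subsection{Tightness and characterization of limit points}

Let $\eta_0$ be deterministic, let $X_0=0$, and put
$u^n_t(a)=E\eta_{tn^\alpha}(a)$. The function $V^>(\cdot,x)$ is affine, and its
coefficients have Euclidean norm at most
$Cn^\alpha\ell^{-\alpha-d/2}\le Cn^{-1/4}$. Apply \eqref{conc} with
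$s=n^{-1/8}$ to each $|x|\le N_1$, and use \eqref{range} and
$|V^>|\le Cn^\alpha$. This gives
\begin{equation}
\label{repl}
E\big|V^>(\eta_{tn^\alpha},X_{tn^\alpha})-V^>(u^n_t,X_{tn^\alpha})\big|\to0,
\end{equation}
uniformly in $t\le T$ and $\eta_0$. By \eqref{lip}, the computation
\eqref{split} applies to the sum $V^>(u^n_t,x)$ as well, and
\begin{equation}
\label{dom}
|V^>(u^n_t,x)|\le C(1+t^{-1/2}).
\end{equation}

Take $G\ge0$ with $G(0)=0$ and $G(x)=1$ for $|x|\ge\epsilon$. By \eqref{dynkin},
Proposition \ref{small}, \eqref{repl} and \eqref{dom},
\[
P(|X^n_t|\ge\epsilon)\le EG(X^n_t)\le C_\epsilon\sqrt t+o(1),
\]
uniformly in $t\le T$ and $\eta_0$. By the strong Markov property and
translation invariance, $X^n_{\tau_n+t_n}-X^n_{\tau_n}\to0$ in probability for
all bounded stopping times $\tau_n$ and all $t_n\to0$. In addition $X_0^n=0$,
and jumps of $X^n$ larger than $b$ occur at rate at most $Cb^{-\alpha}$. These
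are the hypotheses of Aldous' criterion \cite{Ald}, so $\{X^n\}$ is tight.

By Skorohod's representation and conditioning on the initial configuration, it
is enough to prove the theorem for deterministic configurations $\eta^n_0$ whose
empirical measures converge vaguely to $u_0(x)dx$. Let $W^n_t$ be the random
walk with rates $p$, taken at time $tn^\alpha$ and divided by $n$. Its
characteristic function shows that its law converges to $P_t$. For continuous
$\varphi$ of compact support we obtain
\[
n^{-d}\sum_a\varphi(a/n)u^n_t(a)
=E\,n^{-d}\sum_b\eta^n_0(b)\varphi(b/n+W^n_t)\to\int\varphi(x)u(t,x)\,dx .
\]
With the equicontinuity given by \eqref{lip}, it follows that
$u^n_t(a)-u(t,a/n)\to0$ locally uniformly in $a/n$, for each $t>0$.

By the symmetry of $p$ and \eqref{lip}, the jumps $|z|\le\epsilon n$ contribute
at most $C_t\epsilon^{2-\alpha}$ to $V^>(u^n_t,x)$. The remaining jumps form a
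Riemann sum. Hence $V^>(u^n_t,x)-\mc L_tG(x/n)\to0$ locally uniformly in $x/n$.

Let $s<t$, and let $\Psi$ be a bounded continuous function of finitely many
values of $X^n$ on $[0,s]$. In \eqref{dynkin}, treat $V^<$ by Proposition
\ref{small} and the Markov property at time $s$. Treat $V^>$ by \eqref{repl},
the convergence just proved, \eqref{dom} and tightness. We get
\[
E\Big[\Psi\Big\{G(X^n_t)-G(X^n_s)-\int_s^t\mc L_rG(X^n_r)\,dr\Big\}\Big]\to0 .
\]
The function $\mc L_rG$ is continuous for $r>0$ and bounded by $C(1+r^{-1/2})$.
So we can pass to any limit point $Z$, first for times outside a countable set
and then for all times by right continuity. Thus \eqref{mp2} is a martingale,
and $Z$ solves \eqref{mp}.

\subsection{Uniqueness of the martingale problem}

Let $Z$ be any solution of \eqref{mp} with $Z_0=0$. We approximate it by Markov
chains whose laws do not depend on $Z$. Put $\nu_t(x,y)=q(y)w(t,x+y)$. By
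\cite[Theorem II.2.42]{JS}, the martingale property of \eqref{mp2} for the
exponentials implies that $Z$ is a semimartingale with jump intensity
$\nu_t(Z_{t-},y)\,dy$, drift $\int_{|y|\le1}y\,\nu_t(Z_{t-},y)\,dy$ and no
Gaussian part. So It\^o's formula holds with generator $\mc L_t$.

Let $\phi_\epsilon(v)=(|v|^2+\epsilon^2)^{\gamma/2}$. Then
$[\phi_\epsilon]_\gamma\le1$. Use this bound for
$|y|^2>(|v|^2+\epsilon^2)/4$, and Taylor's formula for smaller $y$. Since
$\gamma-\alpha=-\gamma$, we find
\begin{equation}
\label{phi}
\Big|\int_{|y|>\delta}q(y)\{\phi_\epsilon(v+y)-\phi_\epsilon(v)\}\,dy\Big|
\le\frac C{\phi_\epsilon(v)}\qquad\text{for all }\delta\ge0 .
\end{equation}
For $\epsilon=s^{1/\alpha}$, the bounds \eqref{phi} and \eqref{split} give
$\mc L_t\phi_\epsilon\le C(s^{-1/2}+t^{-1/2})$. Therefore
\begin{equation}
\label{start}
E|Z_s|^\gamma\le C\sqrt s .
\end{equation}

\smallskip\noindent\emph{The coupling.}
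Fix $s>0$ and $0<\delta<\epsilon$. Let $Y$ be the Markov chain which stays at
$0$ until time $s$, and afterwards jumps by $y$ with intensity
$\nu_t(Y_{t-},y)\mathbf 1\{|y|>\delta\}$. Its total jump rate is bounded, so
these intensities determine its law.

We couple $Y$ with $Z$ after time $s$. Suppose that $(Z_{t-},Y_{t-})=(x,x')$,
and put $v=x-x'$, $r=|v|$. For $|y|>\delta$, both processes jump by $y$ with
intensity $\min\{\nu_t(x,y),\nu_t(x',y)\}$. Each process makes its remaining
jumps alone.

When $r\ge C_0\epsilon$, with $C_0$ a large constant, we make one change. Fix a
ball $U$ such that $|y|\ge1$ and $q(y)\ge c$ within distance $1$ of $U$. Let
$C_2=2+\sup_U|y|$, and let $\underline w$ be the minimum of $w(t,\cdot)$ on the
ball of center $x$ and radius $C_2r$. For $y\in rU$, remove the intensity
$c_0\underline w\,r^{-d-\alpha}$ from each of the joint jumps $(y,y)$ and
$(y+v,y+v)$, and give it to each of $(y,y+v)$ and $(y+v,y)$. This is possible if
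$c_0$ is small, and it preserves both marginal intensities. The new jumps send
$v$ to $0$ and to $2v$, and for large $C_0$ we have
\begin{equation}
\label{gain}
\phi_\epsilon(0)+\phi_\epsilon(2v)-2\phi_\epsilon(v)
\le2\epsilon^\gamma-(2-2^\gamma)r^\gamma\le-cr^\gamma .
\end{equation}
This coupling can be built from the given $Z$, one jump of $Y$ at a time. An
independent uniform variable selects the response of $Y$ to each jump of $Z$
larger than $\delta$, and an independent Poisson measure supplies the jumps that
$Y$ makes alone.

\smallskip\noindent\emph{The drift of the distance.}
Fix a large $b$, and suppose that $t\in[s,T]$, $|x|\le b$ and $r\le1$. Write $w$
for $w(t,\cdot)$, and put
\[
\Gamma(y)=|w(x+y)-w(x'+y)-w(x)+w(x')|.
\]
The jumps larger than $\delta$ made by one process alone have intensities
$q(y)\{w(x+y)-w(x'+y)\}^\pm$. These differ from $q(y)\{w(x)-w(x')\}^\pm$ by at
most $q(y)\Gamma(y)$. By \eqref{phi} and \eqref{gain}, the drift of
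$\phi_\epsilon(Z-Y)$ is therefore at most
\begin{equation}
\label{drift}
\frac{C|w(x)-w(x')|-c\,\underline w\,\mathbf 1\{r\ge C_0\epsilon\}}{\phi_\epsilon(v)}
+2\int q(y)\Gamma(y)|y|^\gamma dy+C_{s,\epsilon}\,\delta^{2-\alpha}.
\end{equation}
The last term accounts for the jumps of $Z$ smaller than $\delta$.

Put $R=t^{1/\alpha}$, and let $\kappa=\kappa(t)$ be the supremum of
$R|\nabla w|+R^2|\nabla^2w|$ on the centered ball of radius $2b$. By \eqref{dw},
$\kappa$ is bounded and $\kappa(t)\to0$ as $t\to0$. For $|y|\le1$,
\[
\Gamma(y)\le2\min\Big\{1,\frac{\kappa r}R,\frac{\kappa|y|}R,
\frac{\kappa r|y|}{R^2}\Big\}
\le C\Big(\frac{\kappa r}R\Big)^\gamma\min\Big\{1,\frac{|y|}R\Big\}.
\]
For $|y|>1$ we have $\Gamma(y)\le C(r/R)^\gamma$. So the integral in
\eqref{drift} is at most $C(\kappa^\gamma/t+t^{-1/2})r^\gamma$.

If $r<C_0\epsilon$, the first term of \eqref{drift} is at most
$C_s\epsilon^{1-\gamma}$. Otherwise we use $w\ge0$, as in Glaeser's inequality.
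Taylor's formula at distance $\Theta r$ from $x$, in the direction of
$-\nabla w(x)$, gives
\[
r|\nabla w(x)|\le w(x)/\Theta+\Theta\kappa r^2/R^2\qquad(1\le\Theta\le b).
\]
Both $|w(x)-w(x')|$ and $w(x)-\underline w$ are at most
$Cr|\nabla w(x)|+C\kappa r^2/R^2$. Taking for $\Theta$ a large constant, we see
that the numerator in \eqref{drift} is at most
$C\min\{1,\kappa r^2/R^2\}\le C\kappa^\gamma r^{2\gamma}/t$.

Altogether, the drift is at most
\[
\chi(t)\phi_\epsilon(v)+C_s\epsilon^{1-\gamma}+C_{s,\epsilon}\delta^{2-\alpha},
\qquad\chi(t)=C\big(\kappa(t)^\gamma/t+t^{-1/2}\big).
\]

\smallskip\noindent\emph{Conclusion.}
Let $\tau$ be the first time $t\ge s$ at which $|Z_t|\ge b$ or
$|Z_t-Y_t|\ge1$. Apply Gronwall's inequality to
$E\phi_\epsilon(Z_{t\wedge\tau}-Y_{t\wedge\tau})$ and use \eqref{start}. For
$t\in[s,T]$ we obtain
\[
\limsup_{\epsilon\to0}\limsup_{\delta\to0}E\min\{1,|Z_t-Y_t|^\gamma\}
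\le C\sqrt s\,\exp\Big\{\int_s^T\chi\Big\}+P\Big(\sup_{[0,T]}|Z|\ge b\Big).
\]
Since $t\chi(t)\to0$ as $t\to0$, the first term on the right is
$s^{1/2-o(1)}$, and it vanishes as $s\to0$. The second term vanishes as
$b\to\infty$.

Given two solutions and finitely many positive times, we can thus choose
$b,s,\epsilon,\delta$, in this order, so that each solution is arbitrarily close
in probability to its own copy of $Y$ at these times. The law of $Y$ depends
only on $s$ and $\delta$. Hence the two solutions have the same
finite-dimensional distributions. This proves uniqueness, and completes the
proof of Theorem \ref{main}. \qed

\end{document}
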